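\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\st}[1]{\llbracket #1\rrbracket}

\title{Winning Sets and Complexity of Pushdown Games\\ of High Borel Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serre introduced decidable winning conditions of arbitrarily high finite Borel rank for pushdown games. The stack must converge to an infinite word, which is then passed along a chain of $m$ deterministic pushdown automata, each reading the limit of its predecessor's stack. The winning sets of these games need not be context-free, and their exact form has remained open since 2004.

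We characterise them. A chain unfolds a stack into a higher-order store, and the winning sets are precisely the sets defined by nested finite automata over these unfoldings. It follows that they are deterministic order-$m$ pushdown languages, and that their homomorphic images make up the whole $m$th level of Maslov's hierarchy.

We also show that deciding the winner is $(m+1)$-EXPTIME-complete, even for a fixed chain, and that both players have positional winning strategies.
\end{abstract}

\section{Introduction}

\subsection{Pushdown Games and Stack Limits}

A pushdown game is played by Eloise and Abelard on the configuration graph of a pushdown system. Such games model a recursive program interacting with its environment. Walukiewicz showed how to solve them when the winner is given by a parity condition on the control states~\cite{W01}.

An infinite graph also admits conditions with no counterpart on finite graphs. Cachat, Duparc and Thomas solved games in which a player aims to visit some configuration infinitely often~\cite{CDT02}. This condition is $\Sigma^0_3$-complete, and so lies above the parity conditions in the Borel hierarchy.

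Serre then reached every finite level~\cite{S06}. His conditions are given by \emph{chains} $A_1\rhd\dots\rhd A_m$ of deterministic pushdown automata. Eloise must make the stack converge to an infinite word. This word is read by $A_1$, whose stack must converge in turn. The new limit is read by $A_2$, and so on, and finally $A_m$ must accept. Serre proved that the winner is decidable, and that the problem is non-elementary when $m$ is unbounded.

\subsection{Winning Sets}

The \emph{winning set} of a control state consists of the stacks from which Eloise wins. For parity conditions it is a regular language~\cite{C02,S03}. This gives a finite description of all winning configurations at once.

Serre showed that regularity fails for his conditions: languages of deterministic pushdown automata occur as winning sets when $m=1$. He left the exact nature of the winning sets open. Finkel took up the question and found, for $m=2$, winning sets that are inherently ambiguous and others that are not context-free~\cite{F05}. To our knowledge, no characterisation has been given, and no lower bound matching Serre's algorithm is known for chains of a fixed length.

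\subsection{Our Contribution}

We answer both questions by relating chains to higher-order stores. When $A_1$ pops a letter, the effect of that letter on $A_2$ is undone. Hence every position of the stack of $A_1$ carries its own copy of the stack of $A_2$, every position of that copy carries a stack of $A_3$, and so on. We call a set of stacks \emph{regular over the chain} if it is recognised by a nested finite automaton reading this structure. For every $m\geq1$ we prove the following.
\begin{enumerate}[(1)]
\item The winning sets for chains of length $m$ are exactly the sets that are regular over such chains (Theorem~\ref{main}).
\item Deciding the winner is $(m+1)$-EXPTIME-complete on pushdown graphs and $m$-EXPTIME-complete on finite graphs. One fixed chain gives both lower bounds (Theorem~\ref{complexity}).
\item Winning sets are accepted by deterministic order-$m$ pushdown automata, and their homomorphic images are exactly the order-$m$ languages. In particular, they form a strict hierarchy in $m$ (Theorem~\ref{maslov}).
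\item Both players have positional winning strategies. This holds for every condition on the limit of the stack, whether or not it comes from a chain (Theorem~\ref{positional}).
\end{enumerate}

\subsection{Related Work}

\subsubsection{Conditions on the Stack}

Combinations of unboundedness with B\"uchi and parity conditions were solved by Bouquet, Serre and Walukiewicz~\cite{BSW03} and by Gimbert~\cite{G04}. For the condition of~\cite{CDT02}, that paper computes a positional strategy for the player who seeks a repetition.

The summary game of Section~\ref{summarysec} is due to Walukiewicz~\cite{W01}. Serre adapted it to stack limits, and the upper bounds in (2) come from iterating his reduction~\cite{S06}. Computing winning states from the bottom of the stack upwards is the method of~\cite{C02,S03}. We apply the reduction at every stack, and nest the automata that result.

\subsubsection{Higher-Order Stores}

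Higher-order pushdown automata go back to Maslov~\cite{M76}. Nested automata over their stores were introduced by Bouajjani and Meyer~\cite{BM04}, and in alternating form by Hague and Ong~\cite{HO08}. Our typings are a deterministic form of these automata. Representing a store by a sequence of operations that builds it, as we do in Section~\ref{encodingsec}, is an idea found in the work of Carayol~\cite{Car05}. Our lower bounds rest on those of Engelfriet~\cite{E91} and of Cachat and Walukiewicz~\cite{CW07}.

\subsection{Document Structure}

Section~\ref{prelim} defines games, chains and regularity over a chain. Section~\ref{sets} proves the characterisation, beginning with an example. Section~\ref{apps} applies the constructions to complexity and to language classes. Section~\ref{strategies} treats strategies, and Section~\ref{conclusion} concludes. Two proofs are given in the appendix.

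\section{Preliminaries}\label{prelim}

\subsection{Pushdown Games}

A stack alphabet $\Gamma$ is a finite set containing a bottom letter $\bot$. A \emph{stack} is a word of $\bot(\Gamma\setminus\{\bot\})^*$, with its top on the right. Its \emph{height} is its length. The operations are $\op{skip}$, $\op{pop}$, and $\op{push}(\gamma)$ for $\gamma\neq\bot$. The letter $\bot$ is never popped.

Consider a sequence of stacks, each obtained from the previous one by an operation. It \emph{converges} to $\alpha\in\Gamma^\omega$ if each finite prefix of $\alpha$ is a prefix of all but finitely many of the stacks. Such an $\alpha$ exists exactly when the heights tend to infinity.

\begin{defi}
A \emph{pushdown game} $G$ has a finite set $Q$ of states, each owned by Eloise or Abelard, a stack alphabet $\Gamma$, and a finite set of rules $(q,\gamma,q',o)$. In a configuration $\langle q,\sigma\rangle$, the owner of $q$ chooses a rule $(q,\gamma,q',o)$ such that $\gamma$ is the top of $\sigma$. Play moves to $\langle q',o(\sigma)\rangle$. A player who has no such rule loses.

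Let $L\subseteq\Gamma^\omega$. Under the condition $\Omega(L)$, Eloise wins an infinite play iff its stacks converge to a word of $L$. The \emph{winning set} of $q$ is the set of stacks $\sigma$ such that she has a winning strategy from $\langle q,\sigma\rangle$.
\end{defi}

Deleting a finite prefix of a play does not change its winner. Serre assumes that every configuration has a successor. We allow dead ends in the upper bounds, and do not use them in the lower bounds or in Theorem~\ref{main}(2).

In a \emph{parity} game the states have colours, and Eloise wins an infinite play iff the least colour seen infinitely often is even.

\begin{thm}[\cite{W01,C02,S03}]\label{parity}
The winner of a pushdown parity game is decidable in exponential time, and its winning sets are effectively regular.
\end{thm}

\subsection{Chains}

As in~\cite{S06}, deterministic pushdown automata are real-time. Given a state, a top letter and an input letter, the automaton changes state and performs one operation. It starts in its initial state with the stack $\bot$.

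\begin{defi}
A \emph{chain} $\A=A_1\rhd\dots\rhd A_m$ of length $m\geq1$ consists of stack alphabets $\Gamma_0,\dots,\Gamma_m$ and deterministic pushdown automata $A_i$ with states $Q_i$, input alphabet $\Gamma_{i-1}$ and stack alphabet $\Gamma_i$. The automaton $A_m$ has a parity acceptance condition.

If $m=1$, then $L(\A)$ is the $\omega$-language accepted by $A_1$. Otherwise $L(\A)$ is the set of words on which the stack of $A_1$ converges to a word of $L(A_2\rhd\dots\rhd A_m)$. We write $\Omega(\A)$ for $\Omega(L(\A))$.
\end{defi}

For a finite word $\tau$ over $\Gamma_{i-1}$, let $q_i(\tau)$ and $s_i(\tau)$ be the state and the stack of $A_i$ after reading $\tau$. A stack $\sigma$ over $\Gamma_0$ determines stacks
\[ \sigma_0=\sigma,\qquad \sigma_i=s_i(\sigma_{i-1})\quad(1\leq i\leq m). \]
We call $\sigma_i$ the \emph{stack of level $i$}, and $q_i(\sigma_{i-1})$ the \emph{state of level $i$}.

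\subsection{Higher-Order Pushdown Automata}

A $1$-store is a stack, and an $n$-store is a non-empty sequence of $(n-1)$-stores. The stack operations act on the topmost $1$-store. For $2\leq j\leq n$, the operation $\op{push}_j$ duplicates the topmost $(j-1)$-store. The operation $\op{pop}_j$ removes it, and is undefined if it is the only element of its $j$-store. The initial store contains a single letter $\bot$.

An \emph{order-$n$ pushdown automaton} has a finite control, sees the top letter of an $n$-store, and may make $\varepsilon$-moves. The \emph{order-$n$ languages} are those accepted by nondeterministic such automata, order $0$ meaning regular. They are closed under homomorphisms. In an \emph{order-$n$ reachability game}, the states belong to the two players and play starts from the initial store. Eloise wins iff a target state is reached or Abelard cannot move.

\begin{thm}[\cite{E91,CW07}]\label{ho}
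Let $n\geq1$. Some order-$n$ language is not of order $n-1$. Emptiness of order-$n$ languages is decidable. Deciding the winner of an order-$n$ reachability game is $n$-EXPTIME-hard.
\end{thm}

We may assume that the store alphabet is $\{\bot,0,1\}$. Indeed, letters can be coded by blocks of bits of equal length, and the top block can be read by popping it and pushing it back.

\subsection{Regularity over a Chain}

\begin{defi}
A \emph{typing} of a chain $\A$ consists of finite sets $T_0,\dots,T_m$, elements $\iota_i\in T_i$, and functions
\[ f_m:T_m\times\Gamma_m\to T_m,\qquad f_i:T_i\times\Gamma_i\times Q_{i+1}\times T_{i+1}\to T_i\quad(i<m). \]
It gives a type $t_i(\tau)\in T_i$ to each word $\tau$ over $\Gamma_i$, by $t_i(\varepsilon)=\iota_i$ and
\begin{align*}
t_m(\tau\gamma)&=f_m\bigl(t_m(\tau),\gamma\bigr),\\
t_i(\tau\gamma)&=f_i\bigl(t_i(\tau),\ \gamma,\ q_{i+1}(\tau\gamma),\ t_{i+1}(s_{i+1}(\tau\gamma))\bigr)\qquad(i<m).
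\end{align*}
A set of stacks over $\Gamma_0$ is \emph{$\A$-regular} if it has the form $\{\sigma\mid t_0(\sigma)\in F\}$ for some typing and some $F\subseteq T_0$.
\end{defi}

One may picture $\sigma$ unfolded into a labelled $(m+1)$-store. This store has an entry for each prefix of $\sigma$, holding the unfolding of the stack that $A_1$ has after that prefix. A typing is then a nested automaton reading the unfolding. By taking products of typings, the $\A$-regular sets form an effective Boolean algebra.

\section{The Winning Sets}\label{sets}

\begin{thm}\label{main}
Let $\A$ be a chain of length $m$.
\begin{enumerate}[\em(1)]
\item The winning sets of a pushdown game with condition $\Omega(\A)$ are effectively $\A$-regular.
\item There is a chain $\A^+$ of length $m$ such that every $\A$-regular set is a winning set of some pushdown game with condition $\Omega(\A^+)$.
\end{enumerate}
Hence the winning sets for chains of length $m$ are exactly the sets that are regular over chains of length $m$.
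\end{thm}

We prove (1) in Sections~\ref{summarysec} and~\ref{typingsec}, and (2) in Section~\ref{gamesec}.

\subsection{Example}

Let $m=2$. The automaton $A_1$ pushes each $a$ or $b$ that it reads, and pops on $c$. The automaton $A_2$ pushes each $a$, and pops on $b$. Both skip on $\bot$, and skip when asked to pop $\bot$. The levels evolve as follows.
\[
\begin{array}{l|llllll}
\text{level }0&\bot&\bot a&\bot aa&\bot aab&\bot aabb&\bot aabbc\\
\text{level }1&\bot&\bot a&\bot aa&\bot aab&\bot aabb&\bot aab\\
\text{level }2&\bot&\bot a&\bot aa&\bot a&\bot&\bot a
\end{array}
\]
In the last step, the pop at level $1$ restores an earlier stack at level $2$. This is the behaviour of $\op{pop}_2$.

A typing can report the top letters of all levels after each prefix. Consider the words of $\bot a^+b^+c^+$ with two properties. The last $b$ is the first $b$ after which level $2$ shows $\bot$, and the last $c$ is the first $c$ after which level $1$ shows $a$. These are the words $\bot a^nb^nc^n$ with $n\geq1$, so this set is regular over the chain.

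To see why winning sets have such a form, consider a play from a stack $\sigma\gamma$. If $\gamma$ is eventually popped, all that matters is which states are winning at $\sigma$. If it is never popped, then $\sigma\gamma$ is a prefix of the limit, and $\sigma$ matters only through the configuration that $A_1$ reaches on this prefix. The dependence on that configuration is governed by a pushdown game with a shorter chain.

\subsection{Removing One Stack}\label{summarysec}

Fix a pushdown game $G$ with condition $\Omega(L)$. Let $R(\sigma)$ be the set of states $q$ such that Eloise wins from $\langle q,\sigma\rangle$, and put $R(\varepsilon)=\emptyset$.

\begin{defi}
The \emph{summary game} $\widehat G$ is played on a finite graph. Its main vertices are the triples $(q,\gamma,R)$ with $R\subseteq Q$. At such a vertex the owner of $q$ chooses a rule $(q,\gamma,q',o)$, and loses if there is none.
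\begin{itemize}
\item If $o=\op{skip}$, play moves to $(q',\gamma,R)$.
\item If $o=\op{pop}$, play ends. Eloise wins iff $q'\in R$.
\item If $o=\op{push}(\gamma')$, Eloise \emph{claims} a set $S\subseteq Q$. Abelard then either \emph{ascends} to $(q',\gamma',S)$, or \emph{jumps} to $(s,\gamma,R)$ for some $s\in S$.
\end{itemize}
The ascending edge is labelled $\gamma'$, and all other edges are unlabelled. With \emph{prefix} $u$, Eloise wins an infinite play iff its labels form an infinite word $x$ with $ux\in L$.
\end{defi}

The choices after a push are made at intermediate vertices, and an ended play is represented by a dead end of the loser.

\begin{lem}\label{summary}
For every stack $\sigma\gamma$, we have $q\in R(\sigma\gamma)$ iff Eloise wins $\widehat G$ from $(q,\gamma,R(\sigma))$ with prefix $\sigma\gamma$.
\end{lem}
\begin{proof}
See Appendix~\ref{summaryproof}.
\end{proof}

\subsection{Constructing the Typing}\label{typingsec}

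Now let $L=L(\A)$. We form a pushdown game $G'$ over $\Gamma_1$ as the product of $\widehat G$ and $A_1$. Its states are the pairs $(v,p)$ of a vertex and a state of $A_1$, and $(v,p)$ belongs to the owner of $v$. Along a labelled edge, $A_1$ reads the label. Along an unlabelled edge, it keeps its state and its stack.

If $m>1$, the condition of $G'$ is $\Omega(A_2\rhd\dots\rhd A_m)$. If $m=1$, then $G'$ is a parity game, and its states also record whether the last edge was labelled. If it was, the colour is that of $p$. Otherwise it is an odd colour above all colours of $A_1$. The initial value of this extra bit is irrelevant, and we omit it from the notation.

\begin{property}\label{product}
Eloise wins $\widehat G$ from $v$ with prefix $u$ iff she wins $G'$ from $\langle(v,q_1(u)),s_1(u)\rangle$.
\end{property}
\begin{proof}
Since $A_1$ is deterministic, the plays of the two games correspond, and finite plays have the same winner. Suppose an infinite play has finitely many labels. Then Eloise loses in $\widehat G$. She also loses in $G'$, where the stack is eventually constant and, when $m=1$, the colour is eventually odd.

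Suppose the labels form an infinite word $x$. Up to repetitions, the play of $G'$ follows a suffix of the run of $A_1$ on $ux$. So Eloise wins it iff $ux\in L(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By induction on $m$ we construct a typing such that $t_0(\sigma)=R(\sigma)$.

We first obtain functions $t_1,\dots,t_m$ such that $t_1(\tau)$ determines the states from which Eloise wins $G'$ with stack $\tau$. If $m=1$, take a deterministic finite automaton that recognises all the winning sets of $G'$, using Theorem~\ref{parity}. If $m>1$, apply the induction hypothesis to $G'$.

By Lemma~\ref{summary} and Property~\ref{product},
\[
R(\sigma\gamma)=\bigl\{\,q \bigm| \text{Eloise wins $G'$ from }\langle((q,\gamma,R(\sigma)),\,q_1(\sigma\gamma)),\ s_1(\sigma\gamma)\rangle\,\bigr\}.
\]
The right-hand side is a computable function of $R(\sigma)$, $\gamma$, $q_1(\sigma\gamma)$ and $t_1(s_1(\sigma\gamma))$. Take this function as $f_0$, with $T_0=2^Q$ and $\iota_0=\emptyset$.
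\end{proof}

\subsection{Constructing the Game}\label{gamesec}

The rules of a game see only level $0$. We extend the chain so that the players can operate on the other levels and settle disputes about them.

For $1\leq i\leq m$ there are two kinds of \emph{message to level $i$}. A \emph{command} is a pair $(i,o)$, where $o$ is $\op{pop}$, or $\op{push}(\gamma)$ with $\gamma\in\Gamma_i\setminus\{\bot\}$. A \emph{query} is a pair $(i,X)$ with $X\subseteq Q_i\times(\Gamma_i\cup\{*\})$. The query is \emph{true} if the state and top letter of level $i$ form a pair in $X$, where $*$ stands for any letter outside $\Gamma_i$. We also use two \emph{verdicts}, $\yes$ and $\no$. All of these are fresh letters.

\begin{defi}
The chain $\A^+$ has alphabets $\Gamma_i^+$, obtained by adding to $\Gamma_i$ the verdicts and the messages to all levels $j>i$. The automaton $A_i^+$ has states $Q_i\cup\{\yes,\no\}$. In a state of $Q_i$ it behaves as follows.
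\begin{itemize}
\item On a letter of $\Gamma_{i-1}$ it acts as $A_i$ if its top letter is in $\Gamma_i$, and does nothing otherwise.
\item On a message to a level $j>i$ it pushes the message and keeps its state.
\item On a command $(i,o)$ it performs $o$ and keeps its state. A request to pop $\bot$ is ignored.
\item On a query $(i,X)$ it skips, and enters $\yes$ if the query is true and $\no$ otherwise.
\item On a verdict $v$ it pushes $v$ and enters the state $v$.
\end{itemize}
In a state $v\in\{\yes,\no\}$ it pushes $v$ on every input and keeps its state. In $A_m^+$, the state $\yes$ has colour $0$ and all other states have colour $1$.
\end{defi}

Call a word \emph{clean} if it contains no query and no verdict. If $\sigma$ is clean, then so are the stacks of all levels, and the state of each level $i$ lies in $Q_i$.

\begin{lem}\label{messages}
Let $\sigma$ be a clean stack over $\Gamma_0^+$.
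\begin{enumerate}[\em(1)]
\item Pushing a command $(i,o)$ onto $\sigma$ appends it to the stacks of levels $0,\dots,i-1$ and applies $o$ to the stack of level $i$.
\item The language $L(\A^+)$ contains $\sigma\,\yes^\omega$. It contains neither $\sigma\,\no^\omega$ nor any clean infinite word.
\item It contains $\sigma\,(i,X)\,\yes^\omega$ iff the query $(i,X)$ is true at $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Each automaton before $A_i^+$ pushes the command, and $A_i^+$ executes it. This gives (1).

For a verdict $v$, the word $\sigma v^\omega$ produces the limit $\sigma_jv^\omega$ at every level $j$, and $A_m^+$ ends in the state $v$. A clean infinite word produces only clean limits, so $A_m^+$ never enters $\yes$. This gives (2).

In (3), the limit at a level $j<i$ is $\sigma_j\,(i,X)\,\yes^\omega$. The automaton $A_i^+$ enters the state $v$ that answers the query and stays there, so its limit is $\sigma_iv^\omega$. The remaining levels behave as in (2).
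\end{proof}

We may therefore describe games using three kinds of move. To \emph{operate on level $i$} is to push the appropriate command, or to use an ordinary rule if $i=0$. To \emph{declare a winner} is to push $\yes$ or $\no$ forever. To \emph{test} a statement about the state and top letter of level $i$ is to push the query, followed by $\yes$ forever. At level $0$, a test inspects the top letter and declares the winner.

From a clean stack, Eloise wins a test iff the statement is true. Whenever a player has a choice, we also allow that player to resign, by declaring the opponent the winner. This avoids dead ends.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $K=\{\sigma\mid t_0(\sigma)\in F\}$. In the initial state Abelard has two options. The first is to pop the whole stack down to $\bot$, after which he is declared the winner iff some letter outside $\Gamma_0$ was seen. So we need only consider initial stacks over $\Gamma_0$, on which this option loses. The second is to ask Eloise for some $t\in F$, after which play enters the state $(0,t)$.

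In the state $(i,t)$, Eloise asserts that the current stack of level $i$ has type $t$. If $i<m$, she chooses $t',\gamma,p,t''$ with $f_i(t',\gamma,p,t'')=t$. If $i=m$, she chooses $t',\gamma$ with $f_m(t',\gamma)=t$. When $\gamma=\bot$, she must choose $t'=\iota_i$. Abelard then does one of the following.
\begin{enumerate}[(a)]
\item He tests that the top letter of level $i$ is $\gamma$.
\item If $i<m$, he tests that the state of level $i+1$ is $p$.
\item If $\gamma\neq\bot$, he pops level $i$ and moves to $(i,t')$.
\item If $i<m$, he moves to $(i+1,t'')$.
\end{enumerate}
When the state is $(i,t)$, all commands issued so far are pops addressed to levels at most $i$. Hence the stack of level $i$ is a word over $\Gamma_i$, and the later automata treat it exactly as they do in $\A$.

If the assertion is true, Eloise supplies the true values. Then (a) and (b) are won by her, and (c) and (d) lead to true assertions. If it is false, at least one of her values is wrong. Abelard chooses (a) if $\gamma$ is wrong, and otherwise the option belonging to a wrong value. He either wins a test or reaches another false assertion.

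Under either strategy, (c) and (d) decrease the pair $(m-i,\text{height of level }i)$ lexicographically. So a test or a resignation is reached. Thus Eloise wins from $(0,t)$ iff $t_0(\sigma)=t$, and the winning set of the initial state is $K$.
\end{proof}

\section{Applications}\label{apps}

\subsection{Encoding Higher-Order Stores}\label{encodingsec}

Let $\T$ be the chain of length $m$ with $\Gamma_i=\{\bot,\#\}$ for $i<m$ and $\Gamma_m=\{\bot,0,1\}$, in which every automaton has one state and always skips. We work in $\T^+$.

A clean stack $\tau$ of level $i$ encodes an $(m+1-i)$-store $\st{\tau}_i$. Put $\st{\tau}_m=\tau$. For $i<m$, let $\tau^1,\dots,\tau^r$ be the prefixes of $\tau$ that are immediately followed by $\#$, shortest first. Then
\[
\st{\tau}_i=\bigl[\,\st{s_{i+1}(\tau^1)}_{i+1},\ \dots,\ \st{s_{i+1}(\tau^r)}_{i+1},\ \st{s_{i+1}(\tau)}_{i+1}\,\bigr].
\]
The stack $\bot$ encodes the initial store.

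\begin{property}\label{encoding}
Let $\sigma$ be clean, let $0\leq h\leq m$, and consider the store $\st{\sigma_h}_h$.
\begin{enumerate}[\em(1)]
\item Its top letter is the top letter of level $m$. An operation on level $m$ performs the same operation on its topmost $1$-store.
\item Let $h\leq i<m$ and $j=m+1-i$. Pushing $\#$ on level $i$ performs $\op{push}_j$. Popping level $i$ until a $\#$ has been removed performs $\op{pop}_j$. The stack of level $i$ has no $\#$ iff $\op{pop}_j$ is undefined.
\end{enumerate}
\end{property}
\begin{proof}
The last entry of $\st{\sigma_i}_i$ is $\st{\sigma_{i+1}}_{i+1}$. Hence, for $i\geq h$, the topmost $(m+1-i)$-store of $\st{\sigma_h}_h$ is $\st{\sigma_i}_i$. An operation on level $i$ appends a command to the earlier levels, and a command is not the letter $\#$. So only the last entry changes at each of those levels, and it suffices to examine $\st{\sigma_i}_i$.

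For $i=m$ this gives (1). For $i<m$ we have $s_{i+1}(\tau\#)=s_{i+1}(\tau)$, so appending $\#$ duplicates the last entry. Cutting $\tau$ back to $\tau^r$ removes the last entry. Finally, $r=0$ iff there is only one entry.
\end{proof}

\subsection{Complexity}

Serre also uses chains on finite graphs. There the edges carry labels from $\Gamma_0$, and Eloise wins iff the sequence of labels belongs to $L(\A)$.

\begin{thm}\label{complexity}
Fix $m\geq1$. For chains of length $m$, deciding the winner from a given position is $(m+1)$-EXPTIME-complete on pushdown graphs and $m$-EXPTIME-complete on finite graphs. Both lower bounds hold for the fixed chain $\T^+$.
\end{thm}
\begin{proof}
\emph{Upper bounds.} We may assume that the initial stack is $\bot$, by adding states that push the given one. The passage from $G$ to $G'$ costs one exponential and shortens the chain by one. By Lemma~\ref{summary} and Property~\ref{product}, it preserves the winner. After $m$ such steps we have a parity game, which takes one more exponential by Theorem~\ref{parity}. For a finite graph, the first step is just the product with $A_1$, and is polynomial.

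\emph{Lower bound for pushdown graphs.} Take an order-$(m+1)$ reachability game over $\{\bot,0,1\}$. We keep its state in the control, and represent its store by $\st{\sigma}_0$. In a target state, Eloise is declared the winner. In any other state the owner chooses a rule. The opponent may dispute the top letter that the rule requires. This is settled by a test on level $m$, arranged so that the player who is right wins. If there is no dispute, the operation is performed using Property~\ref{encoding}.

Only $\op{pop}_j$ needs more than one step. Let $i=m+1-j$. Eloise announces whether the top letter of level $i$ is $\#$, $\bot$, or another letter, and Abelard may test her announcement. If he does not, there are three cases. After $\bot$ the operation is undefined, and the player who chose the rule is declared the loser. After $\#$, level $i$ is popped and the operation is complete. After another letter, level $i$ is popped and Eloise announces again.

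Suppose Eloise wins the reachability game. She follows her strategy, announces truthfully, and disputes any rule that requires the wrong letter. Each operation takes finitely many steps, so she eventually wins a test or is declared the winner.

Otherwise Abelard can avoid the target states without getting stuck. He follows such a strategy, and challenges any wrong letter or false announcement. A play that reaches a test or a declaration is then won by him. Any other play has only clean stacks, and he wins it by Lemma~\ref{messages}(2). The reduction is polynomial, so Theorem~\ref{ho} gives the bound.

\emph{Lower bound for finite graphs.} Simulate an order-$m$ game in the same way, using $\st{\sigma_1}_1$. Level $0$ is now never popped or inspected. So the control states form a finite graph whose labels are the letters pushed. Moves that push nothing receive the label $\#$, which level $1$ ignores.
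\end{proof}

\subsection{Winning Sets and Maslov's Hierarchy}

\begin{lem}\label{recognise}
If $\A$ has length $m$, then every $\A$-regular set is effectively accepted by a deterministic order-$m$ pushdown automaton that makes a bounded number of moves per input letter.
\end{lem}
\begin{proof}
See Appendix~\ref{recogniseproof}.
\end{proof}

\begin{thm}\label{maslov}
Let $\mathcal W_m$ be the class of winning sets for chains of length $m$.
\begin{enumerate}[\em(1)]
\item Every set in $\mathcal W_m$ is accepted by a deterministic order-$m$ pushdown automaton.
\item The homomorphic images of the sets in $\mathcal W_m$ are exactly the order-$m$ languages.
\item Some set in $\mathcal W_m$ is not an order-$(m-1)$ language, and hence is not a winning set for any shorter chain.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{main}(1) and Lemma~\ref{recognise} give (1), and with it one inclusion of (2).

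For the other inclusion, let $M$ be an order-$m$ automaton over $\{\bot,0,1\}$. Add the transitions of $M$ to the alphabet $\Gamma_0$ of $\T$, with $A_1$ skipping on them, and form $\T^+$. Let $K$ be the set of stacks $\bot d_1w_1\cdots d_rw_r$ satisfying three conditions.
\begin{itemize}
\item The transitions $d_1,\dots,d_r$ form a path from the initial state of $M$ to a final state.
\item After the prefix ending in $d_k$, level $m$ shows the top letter required by $d_k$.
\item The operation of $d_k$ is defined on the store encoded by level $1$, and $w_k$ is the sequence of commands that performs it according to Property~\ref{encoding}.
\end{itemize}
A finite automaton can check these conditions if, after each prefix, it is told the top letters of levels $1,\dots,m$. A typing supplies this information: for $i\geq1$, let $t_i(\tau)$ consist of the top letter of $\tau$ and, if $i<m$, of $t_{i+1}(s_{i+1}(\tau))$. Let $t_0$ be the state of the finite automaton.

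So $K$ is $\T^+$-regular, and $K\in\mathcal W_m$ by Theorem~\ref{main}(2). By Property~\ref{encoding}, the words of $K$ describe exactly the accepting runs of $M$. Mapping each transition to its input label and erasing all other letters gives $L(M)$.

For (3), apply (2) to an order-$m$ language that is not of order $m-1$. If the corresponding winning set had order $m-1$, so would its image.
\end{proof}

For instance, chains of length three have winning sets that are not indexed languages. We also obtain algorithms for questions about all configurations at once.

\begin{cor}
It is decidable whether Eloise wins a game with condition $\Omega(\A)$ from some configuration, and whether she wins it from every configuration. Inclusion is decidable between winning sets of two games with the same condition $\Omega(\A)$.
\end{cor}
\begin{proof}
Each question reduces to the emptiness of a Boolean combination of $\A$-regular sets. Apply Lemma~\ref{recognise} and Theorem~\ref{ho}.
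\end{proof}

\section{Positional Strategies}\label{strategies}

A strategy is \emph{positional} if its moves depend only on the current configuration.

\begin{thm}\label{positional}
Let $G$ be a pushdown game with condition $\Omega(L)$, for an arbitrary $L\subseteq\Gamma^\omega$. Each player has a single positional strategy that wins from every configuration from which that player has a winning strategy.
\end{thm}

When $L$ is Borel, as $L(\A)$ is~\cite{S06}, the game is determined~\cite{M75}. The two strategies then cover all configurations.

The proof uses the familiar device of acting as if the history were the least possible one. The order on histories is in the style of the Kleene--Brouwer order.

\begin{proof}
Fix a player $P$, and let $W$ be the set of configurations from which $P$ wins. Choose a winning strategy for each $c\in W$. A finite play is \emph{good} if it starts at some $c\in W$ and follows the strategy chosen for $c$. The last configurations of good plays are exactly the elements of $W$. An infinite play whose prefixes are all good is won by $P$.

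\emph{Keys.} Let $\pi$ be a good play ending at height $h$. For $i\leq h$, let $\pi|i$ be the longest prefix of $\pi$ that ends at height $i$, or $*$ if there is none. After $\pi|i$, the play stays above height $i$. Define
\[ \op{key}(\pi)=(\text{first configuration of }\pi,\ \pi|1,\ \dots,\ \pi|h). \]

Well-order the configurations. For each $i$, well-order the good plays ending at height $i$, and place $*$ above them. If $P$ is Eloise, we require that a proper extension of a play be smaller than that play. This is possible because extension is well-founded on these plays. An infinite chain of extensions would give a play that is won by Eloise and yet returns to height $i$ infinitely often.

Keys of a fixed length are now well-ordered lexicographically. For $c\in W$, let $\pi(c)$ be the good play ending in $c$ that has the least key. The positional strategy makes at $c$ the move prescribed after $\pi(c)$.

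\emph{Keys along a play.} Let $c_0c_1\cdots$ follow this strategy from $c_0\in W$. Extending $\pi(c_t)$ by the next move gives a good play $\pi'_t$ ending in $c_{t+1}$. So the play remains in $W$, the player $P$ is never stuck, and
\[ \op{key}(\pi(c_{t+1}))\leq\op{key}(\pi'_t). \]
Assume the play is infinite. Let $h_t$ be the height of $c_t$. For $i\leq h_t$, let $K^i_t$ be the key of $\pi(c_t)$, cut after the component for height $i$. There are two observations.
\begin{enumerate}[(i)]
\item If $h_t\geq i$ and $h_{t+1}>i$, then $\pi'_t|j=\pi(c_t)|j$ for all $j\leq i$. Hence $K^i_{t+1}\leq K^i_t$.
\item If $h_t\geq i$ and $h_{t+1}=i$, the same equality holds for $j<i$. Moreover, $\pi(c_t)|i$ is either $*$ or a proper prefix of $\pi'_t|i=\pi'_t$. Hence $K^i_{t+1}<K^i_t$ when $P$ is Eloise.
\end{enumerate}

\emph{The heights do not tend to infinity.} Such a play is won by Abelard, so we must exclude it when $P$ is Eloise. Let $i=\liminf h_t$. By (i) and (ii), the sequence $K^i_t$ is eventually non-increasing and decreases infinitely often. This contradicts the well-ordering.

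\emph{The heights tend to infinity.} The stacks then converge to some $\alpha$. By (i), each $K^i_t$ is eventually constant. Let $c$ be the eventual first configuration, and let $\rho_i$ be the eventual value of $\pi(c_t)|i$.

For $i$ at least the height of $c$, the value $\rho_i$ is a good play. Its last stack is the prefix of $\alpha$ of length $i$. It is a proper prefix of $\rho_{i+1}$, and after it the plays $\rho_j$ with $j>i$ stay above height $i$. So the $\rho_i$ are prefixes of one infinite play, which is won by $P$ and whose stacks converge to $\alpha$. The play $c_0c_1\cdots$ has the same limit, so it is also won by $P$.
\end{proof}

\section{Conclusion}\label{conclusion}

We have characterised the winning sets of Serre's games as the sets that are regular over a chain. Each automaton in the chain contributes one order of pushdown storage to the winning sets, and one exponential to the cost of finding the winner. Both contributions are unavoidable. The strategies, in contrast, never need memory.

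Some questions remain. Our positional strategies are obtained from well-orders, and we have not shown that their moves can be described by a typing. We have also kept to Serre's real-time automata. Finkel considers chains with $\varepsilon$-moves~\cite{F05}, and it would be natural to extend the characterisation to them.

\begin{thebibliography}{99}

\bibitem{BM04} A.~Bouajjani and A.~Meyer. Symbolic reachability analysis of higher-order context-free processes. In \emph{FSTTCS}, 2004.

\bibitem{BSW03} A.-J.~Bouquet, O.~Serre and I.~Walukiewicz. Pushdown games with unboundedness and regular conditions. In \emph{FSTTCS}, LNCS 2914, pages 88--99, 2003.

\bibitem{C02} T.~Cachat. Uniform solution of parity games on prefix-recognizable graphs. \emph{Electronic Notes in Theoretical Computer Science}, 68(6), 2002.

\bibitem{CDT02} T.~Cachat, J.~Duparc and W.~Thomas. Solving pushdown games with a $\Sigma_3$ winning condition. In \emph{CSL}, LNCS 2471, pages 322--336, 2002.

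\bibitem{CW07} T.~Cachat and I.~Walukiewicz. The complexity of games on higher order pushdown automata. arXiv:0705.0262, 2007.

\bibitem{Car05} A.~Carayol. Regular sets of higher-order pushdown stacks. In \emph{MFCS}, 2005.

\bibitem{E91} J.~Engelfriet. Iterated stack automata and complexity classes. \emph{Information and Computation}, 95(1):21--75, 1991.

\bibitem{F05} O.~Finkel. On winning conditions of high Borel complexity in pushdown games. \emph{Fundamenta Informaticae}, 66(3), 2005. arXiv:0803.1830.

\bibitem{G04} H.~Gimbert. Parity and exploration games on infinite graphs. In \emph{CSL}, 2004.

\bibitem{HO08} M.~Hague and C.-H.~L.~Ong. Symbolic backwards-reachability analysis for higher-order pushdown systems. \emph{Logical Methods in Computer Science}, 4(4:14), 2008.

\bibitem{M75} D.~A.~Martin. Borel determinacy. \emph{Annals of Mathematics}, 102:363--371, 1975.

\bibitem{M76} A.~N.~Maslov. Multilevel stack automata. \emph{Problems of Information Transmission}, 12, 1976.

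\bibitem{S03} O.~Serre. Note on winning positions on pushdown games with $\omega$-regular conditions. \emph{Information Processing Letters}, 85(6):285--291, 2003.

\bibitem{S06} O.~Serre. Games with winning conditions of high Borel complexity. \emph{Theoretical Computer Science}, 350(2--3):345--372, 2006. Preliminary version in \emph{ICALP} 2004.

\bibitem{W01} I.~Walukiewicz. Pushdown processes: games and model-checking. \emph{Information and Computation}, 164(2):234--263, 2001.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{summary}}\label{summaryproof}

The argument follows~\cite{W01,S06}. We give it in full because we need it for every starting stack.

\subsection{From the Pushdown Game to the Summary Game}

Let $f$ be a winning strategy for Eloise from $\langle q,\sigma\gamma\rangle$. While playing $\widehat G$, she maintains a finite play $\pi$ of $G$ that follows $f$. At a main vertex $(p,\beta,R')$, reached with labels $u$, the following hold.
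\begin{enumerate}[(1)]
\item The play $\pi$ ends in $\langle p,\sigma\gamma u\rangle$, and the top letter of this stack is $\beta$.
\item If an extension of $\pi$ following $f$ goes below this height, then it first does so in a state of $R'$.
\end{enumerate}
Initially (2) holds because $f$ is winning: any configuration $\langle r,\sigma\rangle$ that it allows has $r\in R(\sigma)$.

Eloise chooses her rules by $f$, so she is never stuck. Each chosen rule is appended to $\pi$. A skip preserves the invariant, and a pop is won by Eloise because of (2).

After a push, she claims the set $S$ of states in which some extension of $\pi$ following $f$ first returns to the stack $\sigma\gamma u$. If Abelard ascends, (2) holds by the choice of $S$. If he jumps to $s$, she extends $\pi$ by a witness for $s\in S$. The witness does not go below $\sigma\gamma u$, so (2) is preserved.

Suppose the play of $\widehat G$ is infinite. The plays $\pi$ are then prefixes of an infinite play following $f$, whose stacks converge to a word of $L$. After each main vertex, this play never goes below the stack $\sigma\gamma u$ belonging to that vertex. If the labels formed a finite word $u$, it would return to $\sigma\gamma u$ infinitely often, which is impossible. So the labels form an infinite word $x$, and the limit is $\sigma\gamma x\in L$.

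\subsection{From the Summary Game to the Pushdown Game}

Let $g$ be a winning strategy for Eloise in $\widehat G$ from $(q,\gamma,R(\sigma))$ with prefix $\sigma\gamma$. Until the letter $\gamma$ above $\sigma$ is popped, she maintains a finite play $\rho$ of $\widehat G$ that follows $g$. In a configuration $\langle p,\sigma\gamma u\rangle$, the play $\rho$ has labels $u$ and ends in a main vertex $(p,\beta,R')$, where $\beta$ is the top letter. Note that $R'$ is the set claimed just before the last ascent of $\rho$, or $R(\sigma)$ if $u$ is empty.

Eloise chooses her rules by $g$, so she is never stuck. A skip is appended to $\rho$. A push is appended together with the claim prescribed by $g$ and the ascent.

If a pop leads to the state $r$, then $r\in R'$, because $g$ is winning. When $u$ is empty, she switches to a winning strategy from $\langle r,\sigma\rangle$. Otherwise she cuts $\rho$ just before its last ascent and appends the jump to $r$. This jump is available because $r\in R'$.

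It remains to consider an infinite play in which $\gamma$ is never popped. Call a time \emph{stable} if the height never later falls below its value at that time. There are infinitely many stable times. Later cuts never reach into the value that $\rho$ has at a stable time, so that value is a proper prefix of all later ones.

These values therefore define an infinite play following $g$. Its labels form an infinite word $x$ with $\sigma\gamma x\in L$. The stacks at stable times are prefixes of $\sigma\gamma x$ of unbounded length. Hence the stacks converge to $\sigma\gamma x$, and Eloise wins. \qed

\section{Proof of Lemma~\ref{recognise}}\label{recogniseproof}

Fix a typing. For $1\leq i\leq m$, the \emph{label} $\lambda_i(\tau)$ of a stack $\tau$ over $\Gamma_i$ consists of its top letter, its type $t_i(\tau)$ and, if $i<m$, the state $q_{i+1}(\tau)$. The store letters of our automaton, other than $\bot$, are $m$-tuples whose $i$th component is a label of level $i$. Write $\tau[k]$ for the prefix of $\tau$ of length $k$.

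We define when an $(m+1-i)$-store \emph{represents} a stack $\tau$ of level $i$.
\begin{itemize}
\item For $i=m$, the store is $\bot x_1\cdots x_{|\tau|}$, and component $m$ of $x_k$ is $\lambda_m(\tau[k])$.
\item For $i<m$, the store has $|\tau|$ entries. The $k$th entry represents $s_{i+1}(\tau[k])$, and component $i$ of its top letter is $\lambda_i(\tau[k])$.
\end{itemize}
Only components $i,\dots,m$ matter in this definition. The top letter of a representation shows $\lambda_i(\tau)$. A top letter can be rewritten by a pop followed by a push.

We claim that a representation of $\tau$ can be turned into one of $o(\tau)$ by a bounded deterministic sequence of moves, for every operation $o$. The proof is by downward induction on $i$. For $\op{skip}$ there is nothing to do, and for $\op{pop}$ we remove the last entry. For $\op{push}(\gamma)$ with $i=m$, we compute the new label using $f_m$ and push a letter carrying it.

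For $\op{push}(\gamma)$ with $i<m$, we proceed in four steps.
\begin{enumerate}[(1)]
\item Save $\lambda_i(\tau)$ in the control, and duplicate the last entry by $\op{push}_{m+1-i}$.
\item Find the transition of $A_{i+1}$ on $\gamma$. Its state is part of $\lambda_i(\tau)$, and its top letter is shown in component $i+1$.
\item Apply the operation of this transition to the new entry, by induction. The entry now represents $s_{i+1}(\tau\gamma)$.
\item Read $t_{i+1}(s_{i+1}(\tau\gamma))$ from the top letter, compute $\lambda_i(\tau\gamma)$ using $f_i$, and write it into component $i$ of the top letter.
\end{enumerate}
This proves the claim.

After reading a word $\sigma$, the automaton holds $t_0(\sigma)$ and $q_1(\sigma)$ in its control, and its $m$-store represents $s_1(\sigma)$. It begins by building a fixed representation of the stack $\bot$. On an input letter it finds the transition of $A_1$, applies its operation using the claim, reads the new type of level $1$, and updates $t_0$ using $f_0$. It accepts when its input is a stack whose type lies in $F$. \qed

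\end{document}
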